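# Anticipating critical transitions from finitely many unlabeled time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unsupervised schemes anticipate a critical transition by extracting a latent parameter from time series and extrapolating it. We determine when a model that fits partial observations must extrapolate correctly. The target has $d$ state variables and depends affinely on $m$ hidden parameters, and its vector fields and sensor are unknown. For almost every such system, the signals of one scalar sensor at $md+2$ unknown parameter values determine the whole family, up to a single change of state coordinates and an affine change of parameters. This fixes every critical transition, however far it lies from the data. For analytic systems, one time series per parameter value suffices if it fills a set of dimension greater than $d-1$, and the prediction error is bounded by a power of the misfit. The number $md+2$ is optimal for local identification.

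---

Ecosystems, climate subsystems and power grids can lose their operating state abruptly when a slowly changing condition passes a threshold [1]. A useful forecast must locate the threshold before it is crossed. In practice the equations are unknown, few variables are measured, and the changing condition may never be recorded.

Data-based forecasts of the threshold follow two routes (Appendix A). One recovers the equations by sparse regression [2]. The other trains a neural network that receives the bifurcation parameter as an input [3,4]. Panahi *et al.* [5] removed the need to know this parameter by extracting it with a variational autoencoder and passing it to a reservoir computer. They found numerically that the latent variable is nearly linear in the true parameter, and that transitions can be predicted even with two parameters or with one measured variable. These findings carry no guarantee. It has remained open how many parameter values are needed, and whether two models that fit the same data can disagree about the transition.

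In this Letter, we answer both questions for generic flows that depend affinely on their parameters. We prove that an explicit, finite number of unlabeled records forces every fitting model of the same form to have the true bifurcation diagram. The affine relation between latent and true parameters follows as a consequence. No dictionary of functions is assumed, and several hidden parameters are allowed together with a single scalar sensor. We also prove stability under errors and a matching local lower bound. All results are analytical.

Let $M$ be a compact connected $d$-dimensional manifold without boundary. The target system is
$$
\dot x=F_p(x)=f_0(x)+p\cdot\big(f_1(x),\dots,f_m(x)\big),\qquad y=h(x)\in\mathbb R^s, \tag{1}
$$
with $p\in\mathbb R^m$. The Lorenz equations depend in this way on their parameters, and the food chain of Ref. [5] depends in this way on its inverse carrying capacity. Data are taken at unknown values $p_1,\dots,p_k$ in general position, meaning that any $m+1$ or fewer of them are affinely independent. A *signal* is an output $y(t)$ on a fixed window $0\le t\le\tau$. A *record* consists of signals taken at one parameter value.

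Write $Fh$ for the derivative of $h$ along $F$, and fix $\ell\ge2d$. The system is *observable* at $p$ if $(h,F_ph,\dots,F_p^{\ell}h)$ embeds $M$. By Takens's theorem [6], an open dense set of systems is observable at $p_1,\dots,p_k$.

A *model* is a system of the same form, $G_q=g_0+q\cdot(g_1,\dots,g_m)$, on a compact connected $d$-manifold $N$. It has a sensor $\hat h$ and latent values $q_1,\dots,q_k$ at which it is observable. The latent values play the role of the encoder output. The model need not be generic.

A model that reproduces all signals at $p_i$ is related to the target by a change of coordinates $\Phi_i$:
$$
D\Phi_i\,G_{q_i}=F_{p_i}\circ\Phi_i,\qquad \hat h=h\circ\Phi_i,\qquad i=1,\dots,k. \tag{2}
$$
The difficulty is that $\Phi_i$ may differ from record to record. For example, let $s<d$ and $k=m+1$. One can deform the last record by a diffeomorphism that moves points along level sets of $h$, and then pass an affine family through the resulting $m+1$ vector fields. The fit is perfect, but the family is not the true one. We call a model *correct* if there are a single diffeomorphism $\Phi$ and an affine bijection $A$ of $\mathbb R^m$ with
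$$
A(q_i)=p_i,\qquad \hat h=h\circ\Phi,\qquad D\Phi\,G_q=F_{A(q)}\circ\Phi\quad\text{for all }q\in\mathbb R^m. \tag{3}
$$

The required number of records can be guessed by counting functions of $d$ variables. The family contains $(m+1)d+s$ of them. A change of coordinates removes $d$, leaving $md+s$, and each record reveals $s$. This suggests the threshold
$$
k_*=\max\{\,m+1,\ \lfloor md/s\rfloor+2\,\},
$$
which equals $md+2$ for a scalar sensor. The count is not a proof, because records could be redundant and a model could join different records at unrelated states. Appendices B–D exclude both possibilities.

We use "almost every" in the sense of Ref. [7]. Embed $M$ in a Euclidean space, start from an arbitrary system, and add polynomials of degree at most $D$ to $f_0,\dots,f_m,h$, projecting the vector fields onto $M$. A statement holds for almost every system if it holds for Lebesgue-almost all coefficients. The degree $D$ depends only on $d,m,s,k$. In the analytic case, the embedding and the starting system are analytic.

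**Theorem 1.** *Let $k\ge k_*$. Almost every smooth system has the following properties.*

*(a) If smooth $g_0,\dots,g_m,\hat h$ on an open set $V\subset\mathbb R^d$ satisfy Eq. (2) with local diffeomorphisms $\Phi_i:V\to M$, then the $\Phi_i$ coincide and Eq. (3) holds on $V$.*

*(b) If the system is observable at $p_1,\dots,p_k$, then every model whose set of signals at each $q_i$ equals that of the system at $p_i$ is correct.*

A correct model has the true attractors, basins and crises at every parameter value. No model with fewer than $m$ latent channels can fit, so the data also reveal the number of hidden parameters. Polynomial dependence is covered too. If $d\ge2$ and the vector field has degree $n$ in one hidden parameter, then $nd+2$ scalar records identify the family, and they identify that parameter up to an affine map (Appendix D).

Theorem 1 uses signals from all initial states, whereas measurements usually come from an attractor. Suppose now that record $i$ is a single trajectory with closure $\Lambda_i$. The *misfit* of a model is the least $\delta$ such that, for each $i$, every window of length $\tau$ in record $i$ is uniformly within $\delta$ of some model signal at $q_i$.

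Let $\mathcal K$ be a class of analytic models on a fixed $N$ that is compact under uniform convergence. We assume that its members extend holomorphically, with a common bound, to a common complex neighborhood of $N$. The class may be infinite dimensional.

**Theorem 2.** *Let $k\ge k_*$. The following holds for almost every analytic system that is observable at $p_1,\dots,p_k$, whenever each $\Lambda_i$ has Hausdorff dimension greater than $d-1$.*

*(a) Every analytic model with zero misfit is correct.*

*(b) For each $\mathcal K$ and each integer $j\ge0$ there are $C,\theta,\delta_0>0$ such that every model in $\mathcal K$ with misfit $\delta\le\delta_0$ admits a diffeomorphism $\Phi$ and an affine bijection $A$ with*
$$
\max_i|A(q_i)-p_i|+\|\hat h\circ\Phi^{-1}-h\|_{C^j}
+\sup_{p\in\mathbb R^m}\frac{\|\Phi_*G_{A^{-1}(p)}-F_p\|_{C^j}}{1+|p|}\le C\delta^\theta. \tag{4}
$$

The proof is in Appendix E. Geometric Lorenz attractors have dimension greater than two [8], so they meet the dimension condition for $d=3$. For such flows, five scalar time series suffice with one hidden parameter, and eight suffice with two.

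Finite noisy data are included. Suppose that the samples have spacing $\Delta t$ and noise at most $\sigma$, and that the recorded windows start at an $\epsilon$-dense subset of each $\Lambda_i$. Signals are uniformly Lipschitz in time and in the initial state. Hence a model that fits the samples to within $\sigma$ has $\delta=O(\sigma+\Delta t+\epsilon)$.

Equation (4) locates the transition. Take $m=1$, and suppose that the transition occurs where $\Gamma(F_p)$ crosses zero with nonzero slope at $p_c$, for a locally Lipschitz function $\Gamma$ of the $C^j$ vector field. This is the usual description of a nondegenerate fold, Hopf point, or tangency that triggers a boundary crisis. By the intermediate value theorem, the model undergoes that bifurcation at a latent value $q_c$ with $|A(q_c)-p_c|=O(\delta^\theta)$. Therefore
$$
\frac{q_c-q_1}{q_2-q_1}=\frac{p_c-p_1}{p_2-p_1}+O(\delta^\theta).
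$$
The distance to the transition is thus obtained in units of the spacing between two recorded conditions, neither of which was measured.

With one record fewer, the local conclusion of Theorem 1 fails.

**Theorem 3.** *Let $s=1$ and $d\ge2$. Let $P_0,\dots,P_{md}$ be arbitrary analytic functions near a point $\xi=(\xi_0,\dots,\xi_{d-1})$ with $\xi_1\ne0$. Let $q_0=0$, and let $q_1,\dots,q_{md}$ be distinct nonzero points of $\mathbb R^m$, with $d$ on each coordinate axis. Then near $\xi$ there is an analytic affine family $G_q$ with a sensor $\hat h$ such that, for each $i$, the pair $(G_{q_i},\hat h)$ is locally conjugate to*
$$
y^{(d)}=P_i\big(y,\dot y,\dots,y^{(d-1)}\big).
$$

The proof is in Appendix F. To apply it, take an analytic target and a state at which $h,F_ph,\dots,F_p^{d-1}h$ are local coordinates and $F_ph\neq0$. For all nearby targets and all recorded values near $p$, the signals obey such equations near a common $\xi$. The $q_i$ can be chosen so that they are not an affine image of the $p_i$. Theorem 1(a) therefore fails for $k=md+1$ on an open set of analytic systems. For $m=1$, even the order of the latent values can be prescribed at will. With $md$ records, the local dynamics at one further latent value are arbitrary.

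In summary, $md+2$ unlabeled scalar records determine the critical transitions of almost every affine family, and this number is exact for local identification. We have not decided whether global constraints could lower it in Theorem 1(b). The theorems concern almost every system, so they do not certify a particular one such as the unperturbed Lorenz equations. They apply to any model that achieves a small misfit, but they do not show that gradient training finds one, and the exponent $\theta$ is not explicit. For the design of learning schemes, they support a continuous-time decoder whose vector field is affine in the latent variable.

## Appendix A: Earlier approaches and their guarantees

### 1. Extracting hidden parameters from time series

Tokunaga *et al.* [9] reconstructed bifurcation diagrams from unlabeled waveforms by principal component analysis of fitted predictors. Lu *et al.* [10] extracted physical parameters with a variational autoencoder, and Ref. [5] combined this idea with reservoir computing. For an unrestricted decoder, the fit cannot force a linear latent variable, since any invertible change of that variable can be absorbed into the decoder.

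Models with affine dependence on a learned feature appear in Ref. [11]. Trede *et al.* [12] study the same target class as Eq. (1). They identify obstructions to extrapolation in particular network architectures, bound the reliable range of extrapolation, and test remedies numerically. The affine model class is therefore not our contribution.

### 2. Limitations of existing theorems

Chen and Inubushi [13] bound the error of extrapolated reservoir readouts. Their reservoir is driven by the target state, the parameter correspondence is an ansatz, and the bound has a term that grows quadratically with the extrapolation distance even for exact readouts. Ye *et al.* [14] identify a latent environment variable from changes in its conditional distribution, in a model with an invertible observation map. Shumaylov *et al.* [15] show that a fully observed trajectory filling a set of dimension greater than $d-1$ determines one analytic vector field. We use their dimension criterion in Theorem 2.

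In control theory, Sontag [16] showed that $2r+1$ experiments identify $r$ unknown constants, whereas our unknowns are functions. Busvelle and Gauthier [17] studied generic identifiability of one unknown function in an otherwise known system. Constant inputs are known to be insufficient for identifying generic bilinear systems [18]. Theorem 1 differs in treating generic nonlinear systems observed from an open set of states.

Takens's theorem reconstructs each record in its own coordinates. To our knowledge, no earlier result aligns these coordinates or gives the number of records needed to do so. Our method combines standard multijet transversality with the counting of Taylor coefficients that goes back to Hilbert [19]. The main new steps are Lemma 2, its use in Proposition 3, and the construction in Appendix F.

## Appendix B: Coordinate-free content of a record

An $r$-jet is a Taylor polynomial of order $r$. A function of $d$ variables has $K_r=\binom{r+d}{d}$ such coefficients. Fix $r\ge1$ and put $R=r+d$.

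For a vector field $F$ and a sensor $h=(h_1,\dots,h_s)$, let
$$
e=(h_1,Fh_1,\dots,F^{d-1}h_1).
$$
Call $(F,h)$ *regular* at $x$ if $De(x)$ is invertible. There is then a unique $\mathbb R^s$-valued function $P$ near $e(x)$ with
$$
(F^dh_1,h_2,\dots,h_s)=P\circ e. \tag{B1}
$$
Let $I(F,h;x)$ consist of the point $e(x)$ and the $r$-jet of $P$ at that point. It is unchanged by changes of state coordinates. In any chart, it is a rational function of the $R$-jet of $(F,h)$ at $x$.

We use three standard facts about semialgebraic sets [20]. They are finite unions of smooth manifolds. Their images under semialgebraic maps are semialgebraic and have no larger dimension. The dimension of such a set is at most that of its image plus the largest dimension of a fiber.

**Lemma 1.** *As the smooth affine family, sensor, latent values and point $z$ vary, the tuples $\big(I(G_{q_i},\hat h;z)\big)_{i=1}^k$ with all pairs regular lie in a semialgebraic set $Z$ with*
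$$
\dim Z\le(md+s)K_R+d+km.
$$

*Proof.* Use as coordinates the map $e$ of the pair $(G_{q_1},\hat h)$. In these coordinates, that pair is determined by the $s$ components of its function $P$. The other members are
$$
G_{q_i}=G_{q_1}+(q_i-q_1)\cdot(g_1,\dots,g_m).
$$
The tuple is thus a rational function of the base point, the latent values, and the $R$-jets of $s+md$ scalar functions. ∎

## Appendix C: Independence of records at different parameter values

Let $\mathcal J$ be the vector space of $R$-jets of $(f_0,\dots,f_m,h)$ at a point of $\mathbb R^d$. For a nonempty set $B\subset\{1,\dots,k\}$, let $I_B$ be the rational map on $\mathcal J$ with components $I(F_{p_i},h;\cdot)$, $i\in B$. Define
$$
\rho(b)=s+\min\{(b-1)s,\ (b-1)d,\ md\}.
$$

**Lemma 2.** *There is a jet, regular at every $p_i$ with $i\in B$, at which $I_B$ has rank at least $\rho(|B|)K_r$.*

*Proof.* Relabel so that $B=\{1,\dots,b\}$. Work near $x^0=(1,\dots,1)$ with the system
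$$
F_p=\sum_{j=1}^d\lambda_j(p)\,x_j\partial_j,\qquad h=\sum_{j=1}^dx_jc_j,\qquad c_j=(1,j,\dots,j^{s-1}).
$$
The affine functions $\lambda_j$ will be chosen in Step 2 so that $\lambda_1(p_i),\dots,\lambda_d(p_i)$ are distinct and nonzero for each $i\in B$.

*Step 1: the first variation.* Fix $p=p_i$ and omit it from the notation. The map $e$ is linear with a Vandermonde matrix, so the pair is regular.

Let $\chi(t)=\prod_j(t-\lambda_j)$. For $\sigma\ge2$, let $\varphi_\sigma$ be the polynomial of degree less than $d$ with $\varphi_\sigma(\lambda_j)=j^{\sigma-1}$. Then $\chi(F)h_1=0$ and $h_\sigma=\varphi_\sigma(F)h_1$. These identities give the function $P$, which is linear.

Denote first variations by primes, and vary the system by
$$
F_p'=x^\gamma\sum_ju_j(p)\,\partial_j,\qquad h'=x^\gamma w.
$$
Here $u_j$ is affine, $w\in\mathbb R^s$, and $x^\gamma=\prod_jx_j^{\gamma_j}$ with $\gamma\in\mathbb R^d$ near zero. Put $\mu=\gamma\cdot\lambda$, which differs from every $\lambda_j$. We have
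$$
Fx^\gamma=\mu x^\gamma,\qquad F'F^lh_1=x^\gamma\sum_j\lambda_j^lu_j,\qquad
(F^nh_1)'=F^nh_1'+\sum_{l<n}F^{n-1-l}F'F^lh_1 .
$$
Hence, for any polynomial $\varphi$ whose coefficients are held fixed,
$$
\big(\varphi(F)h_1\big)'=x^\gamma\Big[\varphi(\mu)w_1+\sum_ju_j\,\frac{\varphi(\mu)-\varphi(\lambda_j)}{\mu-\lambda_j}\Big].
$$
Varying Eq. (B1) gives $P_1'\circ e=(\chi(F)h_1)'$ and $P_\sigma'\circ e=h_\sigma'-(\varphi_\sigma(F)h_1)'$. Therefore
$$
P_1'\circ e=x^\gamma\chi(\mu)\zeta_1,\qquad
P_\sigma'\circ e=x^\gamma\big[\zeta_\sigma-\varphi_\sigma(\mu)\zeta_1\big],\qquad
\zeta=w+\sum_j\frac{u_jc_j}{\mu-\lambda_j}. \tag{C1}
$$
Since $\chi(\mu)\ne0$, the coefficient of $x^\gamma$ is an invertible linear function of $\zeta$.

*Step 2: the choice of $\lambda_j$.* We show that at $\gamma=0$ the vectors
$$
\Big(w-\sum_j\frac{u_j(p_i)}{\lambda_j(p_i)}\,c_j\Big)_{i=1}^b\in(\mathbb R^s)^b \tag{C2}
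$$
span at least $\rho(b)$ dimensions. For $b=1$, take $\lambda_j=j$ and vary $w$.

For $b>1$, put $n=\min(m,b-1)$. List $1,\dots,b-1$ cyclically, and let $S_1,\dots,S_d$ be consecutive runs of $n$ terms. Each $i<b$ belongs to $t_i$ of these sets, where $t_i$ is the floor or the ceiling of $dn/(b-1)$ and $\sum_it_i=dn$.

By general position, there is an affine function $\lambda_j^0$ that vanishes at $p_i$ exactly when $i\in S_j$. Set $\lambda_j=\lambda_j^0+j\varepsilon$. For small $\varepsilon\ne0$, the required values are distinct and nonzero.

Given $i\in S_j$, choose an affine function $u$ that equals one at $p_i$ and zero at the other points indexed by $S_j$. Take $u_j=-j\varepsilon u$, and set $w$ and the other $u_{j'}$ to zero. As $\varepsilon\to0$, the vector (C2) tends to the vector with $c_j$ in slot $i$ and zero elsewhere.

Any $s$ or fewer of the $c_j$ are independent, and slot $b$ is reached only by $w$. These limits, together with the vectors $(w,\dots,w)$, therefore span a space of dimension
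$$
s+\sum_{i<b}\min(s,t_i)=s+\min\{(b-1)s,\ dn\}=\rho(b).
$$
Linear independence is an open condition, so the bound holds for small $\varepsilon\neq0$. Fix such an $\varepsilon$.

*Step 3: passing to jets.* Consider the $bs$ functions on the left of Eq. (C1), for $i\in B$. By Step 2, we can select $\rho(b)$ of them that take arbitrary constant values at $\gamma=0$. By continuity, for every $\gamma$ near zero they can be made equal to arbitrary constant multiples of $x^\gamma$.

The $r$-jets of these functions $x^\gamma$ at $x^0$ span all $r$-jets. Indeed, in the variables $\log x_j$ their Taylor coefficients are $\gamma^\alpha/\alpha!$, which are linearly independent functions of $\gamma$ on any open set. The map from variations of the system to the $r$-jets of $P'\circ e$ thus has rank at least $\rho(b)K_r$.

Finally, this map factors linearly through the differential of $I_B$. The variation of $\partial^\alpha P(e(x^0))$ equals $\partial^\alpha P'(e(x^0))+D\partial^\alpha P\cdot e'(x^0)$, and $e'(x^0)$ is itself a component of the variation of $I$. ∎

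## Appendix D: Identifying the family from partial observations

**Proposition 3.** *Let $k\ge k_*$. There is an $r$ such that, for almost every system, there is an open dense set $M^\circ\subset M$ with the following properties.*

*(i) The fields $f_1,\dots,f_m$ are linearly independent over $\mathbb R$ on every open set.*

*(ii) Let smooth $g_0,\dots,g_m,\hat h,\Phi_1,\dots,\Phi_k$ be given near a point $z$, with $D\Phi_i(z)$ invertible and $\Phi_i(z)\in M^\circ$. If the two sides of each equation in (2) have the same $R$-jet at $z$, then $\Phi_1(z)=\dots=\Phi_k(z)$.*

*Proof.* We first show that every partition of $\{1,\dots,k\}$ into $\nu\ge2$ blocks $B_1,\dots,B_\nu$ satisfies
$$
\sum_{a=1}^{\nu}\rho(|B_a|)\ge md+s+1. \tag{D1}
$$
If one term equals $md+s$, this is clear, since every term is at least $s$. Otherwise the sum is
$$
\nu s+(k-\nu)\min(s,d)\ \ge\ 2s+(k-2)\min(s,d).
$$
For $s\le d$, the right side is $ks$, which exceeds $md+s$. For $s>d$, it is at least $2s+(m-1)d$, which also exceeds $md+s$.

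Since $K_r\to\infty$ and $K_{r+d}/K_r\to1$, we can fix $r$ with $dK_R\ge m$ and
$$
(md+s+1)K_r-(md+s)K_R-d-km>kd. \tag{D2}
$$

Let $\mathcal J^\circ$ be the set of jets satisfying three conditions:

- The pair $(F_{p_i},h)$ is regular for every $i$.
- Every $I_B$ has rank at least $\rho(|B|)K_r$.
- The jets of $f_1,\dots,f_m$ are linearly independent.

By Lemma 2, each condition removes only a proper algebraic subset of $\mathcal J$. The conditions do not depend on the chart. Let $M^\circ$ be the open set of points at which the jet of the system lies in $\mathcal J^\circ$.

Choose $D$ so large that polynomials of degree $D$ interpolate arbitrary $R$-jets at any $k$ distinct points. At each fixed point, the jet then lies in $\mathcal J^\circ$ for almost every perturbation. By Fubini's theorem, $M^\circ$ has full measure for almost every perturbation. It is therefore dense, and (i) follows.

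For a partition with $\nu\ge2$, let $T$ be the set of $(J_1,\dots,J_\nu)\in(\mathcal J^\circ)^\nu$ such that
$$
\big(I_{B_1}(J_1),\dots,I_{B_\nu}(J_\nu)\big)\in Z,
$$
with the components placed in their original order. By Eq. (D1), this product map has rank at least $(md+s+1)K_r$ everywhere. Its fibers have at least that codimension. Lemma 1 and Eq. (D2) then show that the semialgebraic set $T$ has codimension greater than $kd$.

Consider the map that sends a perturbation and $\nu$ distinct points, in given charts, to the jets of the perturbed system at those points. It is a submersion, by interpolation. The preimage of $T$ is a finite union of manifolds of codimension greater than $kd\ge\nu d$. Their dimensions are smaller than that of the space of perturbations, so they project to a null set in that space. We discard these null sets for all partitions and all charts of a finite atlas.

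Now assume the hypotheses of (ii), and put $x_i=\Phi_i(z)$. The pullback of $(F_{p_i},h)$ by $\Phi_i$ has the same $R$-jet as $(G_{q_i},\hat h)$. Hence
$$
I(F_{p_i},h;x_i)=I(G_{q_i},\hat h;z),
$$
and the tuple of these invariants lies in $Z$. Partition the indices according to equality of the $x_i$. If there were two or more blocks, the jets at the distinct points would lie in $T$, which has been excluded. ∎

*Proof of Theorem 1(a).* The set $\bigcap_i\Phi_i^{-1}(M^\circ)$ is open and dense in $V$. The $\Phi_i$ coincide there by Proposition 3, and so they equal one map $\Phi$ on all of $V$.

By (i), the affine map $p\mapsto\Phi^*F_p$ is injective. Its image is an $m$-dimensional affine space of vector fields, spanned by the fields $\Phi^*F_{p_i}=G_{q_i}$. The image of $q\mapsto G_q$ contains this space and has dimension at most $m$. The two images are therefore equal, and both maps are affine bijections onto that space. Composing one with the inverse of the other gives $A$ and Eq. (3). ∎

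*Proof of Theorem 1(b).* Let $E_i=(h,F_{p_i}h,\dots,F_{p_i}^{\ell+1}h)$, and define $\hat E_i$ likewise for the model. Both are embeddings. Let $\Pi$ delete the last block of such a vector, and let $S$ delete the first. Then $D(\Pi E_i)F_{p_i}=SE_i$, and the same holds for the model.

For any smooth map $\Phi_i:N\to M$, put $v_i=\hat E_i-E_i\circ\Phi_i$. The chain rule gives
$$
D(\Pi E_i)\big(D\Phi_i\,G_{q_i}-F_{p_i}\circ\Phi_i\big)=Sv_i-D(\Pi v_i)\,G_{q_i}. \tag{D3}
$$
The matrix $D(\Pi E_i)$ is injective, and the first block of $v_i$ is $\hat h-h\circ\Phi_i$. Thus $v_i=0$ implies Eq. (2).

Equal sets of signals give $\hat E_i(N)=E_i(M)$. The diffeomorphisms $\Phi_i=E_i^{-1}\circ\hat E_i$ then have $v_i=0$. Apply part (a) in each chart of $N$. The map $A$ is the same in all charts, because it is determined by $A(q_i)=p_i$. ∎

*Polynomial dependence.* Let the target and the model have degree $n$ in scalar parameters $\vartheta$ and $\omega$. Apply Theorem 1 with $m=n$ and $p=(\vartheta,\dots,\vartheta^n)$. Distinct values $\vartheta_i$ give points in general position, by Vandermonde's determinant.

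The components of $A$ give polynomials $a_j$ of degree at most $n$ with $a_j(\omega_i)=\vartheta_i^{\,j}$. For $j<n$, the polynomial $a_1a_j-a_{j+1}$ has degree at most $2n$ and at least $nd+2>2n$ distinct zeros. Hence $a_j=a_1^j$ for all $j$. Since $a_n$ has degree at most $n$ and $a_1$ is not constant, $a_1$ has degree one.

## Appendix E: Anticipating transitions from attractor data with errors

Estimates of the following kind are known in the theory of propagation of smallness [21]. We derive the form needed here.

**Lemma 4.** *Let $\Lambda\subset M$ be compact with Hausdorff dimension greater than $d-1$, and let $\Omega$ be a complex neighborhood of $M$. There are $C,\theta>0$ such that every holomorphic $v$ with $|v|\le1$ on $\Omega$ and $|v|\le\varepsilon\le1$ on $\Lambda$ satisfies $|v|\le C\varepsilon^\theta$ on $M$.*

*Proof.* Choose a small coordinate ball in which $\Lambda$ still has dimension greater than $d-1$. The Marstrand–Mattila slicing theorem [22] gives a family of parallel lines, of positive $(d-1)$-dimensional measure, each meeting this part of $\Lambda$ in a set of positive dimension. For $d=1$, the family is a single line. Each intersection has positive logarithmic capacity.

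Apply the two-constants theorem [23] on each complexified line. It gives $|v|\le\varepsilon^{\beta}$ on the segment inside the doubled ball, where $\beta>0$ depends on the line but not on $v$. For some $\beta_0>0$, the lines with $\beta\ge\beta_0$ have positive outer measure. Thus $|v|\le\varepsilon^{\beta_0}$ on a set whose volume is bounded below independently of $v$.

Vessella's theorem [24] states that a function with fixed analytic bounds that is at most $\eta$ on a measurable subset of a ball is at most $C\eta^{\beta_1}$ on the ball. The constants depend only on those bounds and on a lower bound for the relative volume of the subset. Applying it along finitely many overlapping balls covers $M$. ∎

*Proof of Theorem 2(a).* The set $X=\{x:E_i(x)\in\hat E_i(N)\}$ is closed and contains $\Lambda_i$. Near each of its points it is the zero set of an analytic function, namely the squared distance from $E_i(x)$ to $\hat E_i(N)$.

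The zero set of a nonzero analytic function has dimension at most $d-1$ [15], so $X$ has nonempty interior. By the identity theorem, this interior is closed. Hence $X=M$.

The map $\hat E_i^{-1}\circ E_i$ now embeds the compact manifold $M$ in the connected manifold $N$ of the same dimension. It is therefore an analytic diffeomorphism. Thus $\hat E_i(N)=E_i(M)$, and the proof of Theorem 1(b) applies. ∎

*Proof of Theorem 2(b).* Call a quantity *small* if it is at most $C\delta^\theta$, with $C,\theta>0$ independent of the model. We use the standard interpolation inequality: a function that is small in the uniform norm, and has uniform bounds on derivatives of every order, is small in every $C^j$ norm.

*Step 1: reduction to models near the target.* The misfit is continuous on $\mathcal K$, and its zero set is compact. Every model with sufficiently small misfit lies in any prescribed neighborhood of that set. It therefore suffices to prove Eq. (4) near each model of zero misfit and take a finite subcover.

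By part (a), such a model is correct, with an analytic $\Phi$. Transport the neighboring models by its maps $\Phi$ and $A$. We may then assume that $N=M$, that $q_i$ is close to $p_i$, and that the model is close to the target on a fixed complex neighborhood. The last property follows from the common holomorphic bound and Vitali's theorem.

*Step 2: approximate conjugacy of each record.* Define $\Phi_i(z)$ by requiring $E_i(\Phi_i(z))$ to be the point of $E_i(M)$ nearest to $\hat E_i(z)$. The nearest-point projection is analytic near $E_i(M)$. Hence $\Phi_i$ is an analytic diffeomorphism close to the identity. The maps $\Phi_i$, $\Phi_i^{-1}$ and $v_i$ extend holomorphically, with common bounds, to a fixed smaller neighborhood.

For $x\in\Lambda_i$, there is a $z$ whose model signal is within $\delta$ of the signal from $x$. Interpolation in time shows that $\hat E_i(z)-E_i(x)$ is small. So are $v_i(z)$ and the distance from $\Phi_i(z)$ to $x$.

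Consequently, $v_i\circ\Phi_i^{-1}$ is small on $\Lambda_i$. By Lemma 4 and interpolation, $v_i$ is small in every $C^j(M)$. By Eq. (D3), so are the differences between the two sides of Eq. (2).

*Step 3: alignment of the records.* Fix a closed coordinate ball $Q\subset M^\circ$. For $z$ in the concentric ball of half the radius, we have $x_i=\Phi_i(z)\in Q$. Regard the following as independent variables:

- the points $x_i\in Q$ and the latent values $q_i$;
- the derivatives of $\Phi_i$ at $z$ of orders $1,\dots,R+1$;
- the $R$-jets of $g_0,\dots,g_m,\hat h$ at $z$.

They range over a fixed compact product of balls and boxes, on which each $D\Phi_i$ is invertible. Let $W$ be the sum of squares of the Taylor coefficients, through order $R$, of the differences in Eq. (2). It is an analytic function of these variables. Any such jets can be represented by polynomials, so Proposition 3(ii) shows that $W=0$ implies $x_1=\dots=x_k$.

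The Łojasiewicz inequality [25] states that if $W$ and $\tilde W$ are analytic near a compact semianalytic set, and $\tilde W$ vanishes wherever $W$ does on that set, then $|\tilde W|\le C|W|^\beta$ there for some $\beta>0$. Hence
$$
\sum_i|x_i-x_1|^2\le CW^\beta .
$$
By Step 2, $W$ is small. Thus $\Phi_i-\Phi_1$, viewed in the ambient Euclidean space, is small on the half ball. Lemma 4, applied with that ball, and interpolation make it small in every $C^j(M)$.

*Step 4: extrapolation.* Put $\Phi=\Phi_1$. By Steps 2 and 3, $\hat h\circ\Phi^{-1}-h$ and all the differences $\Phi_*G_{q_i}-F_{p_i}$ are small.

Define $A$ by $A(q_i)=p_i$ for $i\le m+1$. It is an affine bijection close to the identity. The affine map $p\mapsto\Phi_*G_{A^{-1}(p)}-F_p$ is small at $m+1$ fixed, affinely independent points. Its norm is therefore at most $C\delta^\theta(1+|p|)$.

Taking $p=A(q_i)$ shows that $F_{A(q_i)}-F_{p_i}$ is small for every $i$. Since $f_1,\dots,f_m$ are linearly independent, $A(q_i)-p_i$ is small. This proves Eq. (4). ∎

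## Appendix F: Failure of local identification with one record fewer

*Proof of Theorem 3.* Use coordinates $x=(x_0,\dots,x_{d-1})$, and set
$$
\hat h=x_0,\qquad g_0=F=\sum_{j<d-1}x_{j+1}\partial_j+P_0\,\partial_{d-1}.
$$
This realizes the equation with $i=0$. The coordinate axes of the latent space share only $g_0$ and $\hat h$, so they can be treated separately. It suffices to take $m=1$ and construct one vector field $g=\sum_jg^j\partial_j$ for distinct nonzero numbers $q_1,\dots,q_d$.

We seek conjugacies $\Phi_q=(Y_0,\dots,Y_{d-1})$ of the form
$$
Y_j=x_j+qU_j(q),\qquad U_j(q)=\sum_{l<j}U_{j,l}(x)\,q^l,\qquad U_0=0.
$$
Let $U_d(q)=\sum_{l<d}U_{d,l}\,q^l$ be the interpolating polynomial with
$$
U_d(q_i)=\frac{P_i(\Phi_{q_i}(x))-P_0(x)}{q_i},\qquad i=1,\dots,d.
$$
Its coefficients are analytic functions of $x$ and of the unknowns $U_{j,l}$ with $j<d$, near $x=\xi$ and $U=0$. Put $Y_d=P_0+qU_d(q)$.

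Suppose that $(F+qg)Y_j=Y_{j+1}$ for all $q$ and $0\le j<d$. Then $\Phi_{q_i}$ preserves the sensor and carries $F+q_ig$ to the $i$th equation. These identities reduce to
$$
U_{j+1}(q)=g^j+FU_j(q)+q\,gU_j(q).
$$
Comparing powers of $q$, with the convention $U_{j,j}=0$, gives
$$
g^j=U_{j+1,0}-FU_{j,0}\qquad(0\le j<d), \tag{F1}
$$
$$
g\,U_{j,l}=U_{j+1,l+1}-FU_{j,l+1}\qquad(0\le l<j<d). \tag{F2}
$$
Equation (F1) defines $g$. Equation (F2) is then a first-order system with one equation for each unknown.

Since $\xi_1\ne0$, the field $F$ is transverse to the hyperplane $x_0=\xi_0$. Choose analytic coordinates $(t,n_1,\dots,n_{d-1})$ with $F=\partial_t$, such that $t=0$ and $n_j=x_j-\xi_j$ on that hyperplane. We take $H=\{n_{d-1}=0\}$ as the initial hypersurface.

By Eq. (F1), the only derivatives of the unknowns that occur in $g$ are $t$-derivatives, which are tangent to $H$. The same is true of the right side of Eq. (F2). Hence Eq. (F2) can be solved for the derivatives $\partial U_{j,l}/\partial n_{d-1}$ wherever $g\,n_{d-1}\ne0$.

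Let $\beta_l$ be the value of $U_{d,l}$ at $x=\xi$, $U=0$, and let $a\ne0$. On $H$, prescribe
$$
U_{j,l}=0\ \ (j<d-1),\qquad U_{d-1,0}=(\beta_0-a)\,t,\qquad U_{d-1,l}=\beta_l\,t\ \ (1\le l\le d-2).
$$
Equation (F1) gives $g(\xi)=a\,\partial_{d-1}$, so $g\,n_{d-1}=a\ne0$ at $\xi$. The Cauchy–Kovalevskaya theorem now yields an analytic solution near $\xi$, with $\Phi_q(\xi)=\xi$.

It remains to check invertibility. At $\xi$, Eq. (F2) gives $\partial_{d-1}U_{j,l}=0$, except that $\partial_{d-1}U_{d-1,d-2}=\beta_{d-1}/a$. Together with the initial data, this shows that $U_{j,l}$ has zero differential at $\xi$ for $j<d-1$. The first $d-1$ rows of $D\Phi_q(\xi)$ are therefore those of the identity, and
$$
\det D\Phi_q(\xi)=1+q^{d-1}\beta_{d-1}/a .
$$
For large $a$, this is nonzero at every $q_i$. Each $\Phi_{q_i}$ is then a local diffeomorphism. ∎

## References

[1] M. Scheffer *et al.*, Early-warning signals for critical transitions, Nature **461**, 53 (2009).

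[2] W.-X. Wang, R. Yang, Y.-C. Lai, V. Kovanis, and C. Grebogi, Predicting catastrophes in nonlinear dynamical systems by compressive sensing, Phys. Rev. Lett. **106**, 154101 (2011).

[3] L.-W. Kong, H.-W. Fan, C. Grebogi, and Y.-C. Lai, Machine learning prediction of critical transition and system collapse, Phys. Rev. Res. **3**, 013090 (2021).

[4] J. Z. Kim, Z. Lu, E. Nozari, G. J. Pappas, and D. S. Bassett, Teaching recurrent neural networks to infer global temporal structure from local examples, Nat. Mach. Intell. **3**, 316 (2021).

[5] S. Panahi, L.-W. Kong, B. Glaz, M. Haile, and Y.-C. Lai, Unsupervised learning for anticipating critical transitions, arXiv:2501.01579.

[6] F. Takens, Detecting strange attractors in turbulence, Lect. Notes Math. **898**, 366 (1981).

[7] T. Sauer, J. A. Yorke, and M. Casdagli, Embedology, J. Stat. Phys. **65**, 579 (1991).

[8] C. G. Moreira, M. J. Pacifico, and S. Romaña Ibarra, Hausdorff dimension, Lagrange and Markov dynamical spectra for geometric Lorenz attractors, Bull. Am. Math. Soc. **57**, 269 (2020).

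[9] R. Tokunaga, S. Kajiwara, and T. Matsumoto, Reconstructing bifurcation diagrams only from time-waveforms, Physica D **79**, 348 (1994).

[10] P. Y. Lu, S. Kim, and M. Soljačić, Extracting interpretable physical parameters from spatiotemporal systems using unsupervised learning, Phys. Rev. X **10**, 031056 (2020).

[11] M. Brenner, E. Weber, G. Koppe, and D. Durstewitz, Learning interpretable hierarchical dynamical systems models from time series data, arXiv:2410.04814.

[12] G. Trede, C. R. Doll, E. Weber, and D. Durstewitz, Topological out-of-domain generalization in dynamical systems reconstruction, arXiv:2606.22969.

[13] L. Chen and M. Inubushi, Extrapolating learned dynamics across bifurcations based on generalized synchronization, arXiv:2610.34471.

[14] Y. Ye, S. Piya, X. Jiang, and L. Wang, Meta-iLaD: Identifiable latent dynamics via meta-learning of dynamics environments, arXiv:2610.27180.

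[15] Z. Shumaylov, P. Zaika, P. Scholl, G. Kutyniok, L. Horesh, and C.-B. Schönlieb, When is a system discoverable from data? Discovery requires chaos, arXiv:2511.08860.

[16] E. D. Sontag, For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification, J. Nonlinear Sci. **12**, 553 (2002).

[17] É. Busvelle and J.-P. Gauthier, On determining unknown functions in differential systems, with an application to biological reactors, ESAIM Control Optim. Calc. Var. **9**, 509 (2003).

[18] E. D. Sontag, Y. Wang, and A. Megretski, Input classes for identifiability of bilinear systems, IEEE Trans. Autom. Control **54**, 195 (2009).

[19] D. Hilbert, Mathematical problems, Bull. Am. Math. Soc. **8**, 437 (1902), Problem 13.

[20] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

[21] E. Malinnikova, Propagation of smallness for solutions of generalized Cauchy–Riemann systems, Proc. Edinb. Math. Soc. **47**, 191 (2004).

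[22] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces* (Cambridge University Press, 1995), Chaps. 8 and 10.

[23] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[24] S. Vessella, A continuous dependence result in the analytic continuation problem, Forum Math. **11**, 695 (1999); J. Apraiz and L. Escauriaza, Null-control and measurable sets, ESAIM Control Optim. Calc. Var. **19**, 239 (2013).

[25] E. Bierstone and P. D. Milman, Semianalytic and subanalytic sets, Publ. Math. IHÉS **67**, 5 (1988).
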